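\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Sharp limit on the enhancement of circulating currents by impurities in mesoscopic open rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a ring joined to two reservoirs the current in one arm can run against the bias, and an impurity can make this circulating current arbitrarily large at selected energies. We determine how large it can be after summation over the bias window. For every repulsive impurity potential, bias and temperature, the arm currents obey $|J_1|+|J_2|\le J_0$ up to an explicit remainder of order $ev_F/l$. Here $J_0$ is the current through a perfect wire and $l$ is the length of the shorter arm. For a bias large compared with $\hbar v_F/l$ we find the exact set of possible arm currents, for any number of arms. In this regime the circulating current is negligible in a clean ring, reaches $0.32J_0$ with a single point impurity, and has the sharp upper limit $J_0/2$ over all repulsive potentials.
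\end{abstract}

\noindent PACS NO: 73.23.-b, 72.10.-d, 05.60.Gg

\section*{I. Introduction}

In a conductor smaller than the phase breaking length, interference decides how a current distributes itself. The best known example is the equilibrium persistent current of a closed ring threaded by a magnetic flux [1]. For one channel its scale is $ev_F/L$, where $v_F$ is the Fermi velocity and $L$ the circumference. Vignale proved that no impurity potential can raise it above this scale [2].

An open ring can carry a circulating current without any flux. Let two single-channel leads connect it to reservoirs whose chemical potentials differ by $\Delta\mu=\mu_1-\mu_2>0$. For spinless electrons the transport current $J$ is at most
$$J_0=e\Delta\mu/2\pi\hbar ,$$
and it divides into arm currents $J_1$ and $J_2$. If the arms were classical resistors, both would be positive and we would have
\begin{equation}
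|J_1|+|J_2|\le J_0 . \label{classical}
\end{equation}
Jayannavar and Deo showed that in a coherent ring one arm current can be negative, so that the other exceeds $J$ [3]. This is called current magnification. The magnitude of the negative current is the circulating current [3,5],
\begin{equation}
J_c=\tfrac12\left(|J_1|+|J_2|-J\right). \label{Jc}
\end{equation}

Pareek, Singha Deo and Jayannavar [4] placed a $\delta$ function impurity in one arm and studied an infinitesimal energy window. They found numerically that the impurity can raise $J_c/J_0$ above $10^4$, with a divergence where a bound state in the continuum forms. They concluded that the magnification has no upper bound, and proposed that a gate could produce a greatly enhanced magnetic response. Later work treated multichannel rings [6], evanescent arms [7], bound states in the continuum [8] and general networks [9]. The subject is now pursued in molecular junctions as a way to generate local magnetic fields [10,11]. Numerical studies show that disorder can increase the circular current at finite bias [12], and that a large field requires the ring current to keep one direction throughout the bias window [13]. As far as we know, none of this work determines how large the integrated current can be. That is the quantity which a measurement at finite bias or temperature detects.

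In this paper we answer this question for arbitrary repulsive potentials in the arms. The results are as follows.

(i) Inequality (\ref{classical}), which can fail by any factor at a single energy, holds for the integrated currents up to an additive remainder. At zero temperature the remainder is $5ev/3l$, where $v$ is the velocity at $\mu_1$ and $l$ is the length of the shorter arm. It does not depend on the number, strength or position of the impurities.

(ii) When $\Delta\mu\gg\hbar v/l$, inequality (\ref{classical}) and $J\ge0$ are the only restrictions. The largest circulating current at a given transport current is therefore $(J_0-J)/2$.

(iii) Impurities are necessary for circulation in this regime. In a clean ring $|J_1-J_2|\le 5ev/3l$ at every bias, however unequal the arms are. One $\delta$ function impurity can already give $J_c=\frac{54}{169}J_0$, which grows linearly with the bias.

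Results (i) and (ii) hold for any number of parallel arms. The use of analyticity to limit a response integrated over a band goes back to the theory of broadband matching [14]. We combine it with exponential weights of Combes--Thomas type, equivalent to an imaginary flux [15], and with a sum rule in the spirit of de Branges' sampling formula [16].

\section*{II. Theoretical treatment}

We consider $N$ one-dimensional arms of lengths $l_j$ joining a left and a right junction, and put $l=\min_j l_j$. The ring is the case $N=2$. An ideal lead is attached to each junction. At the junctions the wave function is continuous and its outward derivatives sum to zero, as in [4]. Arm $j$ carries a potential $V_j\ge0$, consisting of an integrable function and finitely many $\delta$ functions. The electrons do not interact and there is no magnetic field. We set $\hbar=2m=1$, so that $E=k^2$ and $v=2k$, and restore $\hbar$ in formulas for total currents.

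We use the standard vertex description of wire networks [9]. Let $0\le x\le l_j$ run from left to right, and let $M$ be the transfer matrix of arm $j$ acting on $(\psi,\psi'/k)$. Every solution in the arm satisfies
\begin{equation}
\begin{pmatrix}\psi'(0)\\-\psi'(l_j)\end{pmatrix}
=kZ_j\begin{pmatrix}\psi(0)\\ \psi(l_j)\end{pmatrix},\qquad
Z_j=\begin{pmatrix}a_j&h_j\\h_j&b_j\end{pmatrix}
=\frac1{M_{12}}\begin{pmatrix}-M_{11}&1\\1&-M_{22}\end{pmatrix}.
\label{Z}
\end{equation}
The matrix $Z_j$ is meromorphic in $k$ and real for real $k$. Its poles are real, because the Dirichlet eigenvalues of the arm are positive. We write $Z,a,b,h$ for the sums over $j$, and define
$$n=\tfrac12(a+b),\qquad d=\det(Z+i)=ab-1-h^2+2in .$$

For a unit wave incident from the left, the vector of junction values $c=(1+r,t)^T$ solves $(Z+i)c=(2i,0)^T$. Hence $c=(2i/d)(b+i,-h)^T$. The current in arm $j$, divided by the incident current, is $I_j=h_j\im(\bar c_1c_2)$. Thus
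\begin{equation}
t=-\frac{2ih}{d},\qquad I_j=\frac{4hh_j}{|d|^2},\qquad \sum_jI_j=|t|^2=T .
\label{Ij}
\end{equation}
We use these formulas on the whole real $k$ axis, apart from the discrete set of poles. A wave incident from the right carries $-I_j$. Bound states vanish at both junctions and carry no current. With Fermi functions $f_1,f_2$ at a common temperature, the total arm currents are
\begin{equation}
J_j=\frac{e}{2\pi\hbar}\int_0^\infty I_j\,(f_1-f_2)\,dE
=\frac e{2\pi}\int_0^\infty I_j\,v\,(f_1-f_2)\,dk . \label{Jj}
\end{equation}

To control $\sum_j|J_j|$ we fix arbitrary signs $\ep_j=\pm1$ and put
$$h_\ep=\sum_j\ep_jh_j,\qquad d_\ep=ab-1-h_\ep^2+2in,\qquad
I_\ep=\sum_j\ep_jI_j=\frac{4hh_\ep}{|d|^2}.$$
The first step is to continue to complex $k$ and to thread the arms with complex fluxes.

\medskip\noindent{\bf Lemma 1.} {\it Let $y=\im k>0$, and let $\phi_j$ be complex numbers with $|\im\phi_j|<ly$. Then the matrix
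$$Z(\phi)=\sum_j\begin{pmatrix}a_j&h_je^{i\phi_j}\\h_je^{-i\phi_j}&b_j\end{pmatrix}$$
satisfies $\im[c^\dagger Z(\phi)c]>0$ for every vector $c\ne0$.}

\medskip\noindent{\it Proof.} It is enough to treat one arm. Its term is $DZ_jD^{-1}$ with $D={\rm diag}(1,e^{-i\phi_j})$. Let $\psi$ be the solution with end values $D^{-1}c$. Put $\chi=\psi'/k$ and $\omega=\im\phi_j/l_j$, so that $|\omega|<y$. By (\ref{Z}) and the Schr\"odinger equation,
\begin{align}
c^\dagger DZ_jD^{-1}c&=-\frac1k\Big[e^{2\omega x}\bar\psi\psi'\Big]_0^{l_j}\nonumber\\
&=\int_0^{l_j}e^{2\omega x}\Big(k|\psi|^2-\bar k|\chi|^2-\frac{V_j}{k}|\psi|^2-2\omega\bar\psi\chi\Big)dx .
\label{green}
\end{align}
Since $V_j\ge0$, the imaginary part of the last bracket is at least $(y-|\omega|)(|\psi|^2+|\chi|^2)$, which is positive. $\Box$

\medskip
Two consequences will be used repeatedly. First, $\phi_j=0$ shows that the scattering matrix $(i-Z)(i+Z)^{-1}$ is a contraction, so $|t|\le1$ for $\im k>0$. It also shows that $\im a$ and $\im b$ are positive there. Second, $c=(1,1)^T$ gives
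\begin{equation}
\im\Big(n+\sum_jh_j\cos\phi_j\Big)>0 . \label{cos}
\end{equation}
In particular $n$ and $n\pm h_\ep$ have positive imaginary parts.

\medskip\noindent{\bf Lemma 2.} {\it With principal square roots, the functions
$$\rho=h_\ep/n,\qquad F=\sqrt{1-\rho^2},\qquad P=\sqrt{d_\ep/d}$$
are analytic for $y=\im k>0$. There $\re F>0$, $\re P>0$, and}
\begin{equation}
|\rho|\le\frac1{\sinh ly},\qquad |F-1|\le\frac2{e^{2ly}-1},\qquad |P-1|\le\frac2{e^{2ly}-1}.
\label{decay}
\end{equation}

\noindent{\it Proof.} In (\ref{cos}) take $\phi_j=\phi+\pi$ if $\ep_j=1$, and $\phi_j=\phi$ otherwise. Then $n-h_\ep\cos\phi\ne0$ for $|\im\phi|<ly$. If $h_\ep=0$, then $\rho=0$ and $F=1$. Otherwise write $n/h_\ep=(\zeta+\zeta^{-1})/2$ with $|\zeta|\le1$. Setting $\zeta=e^{i\phi}$ shows that $|\zeta|\le e^{-ly}$, and
$$\rho=\frac{2\zeta}{1+\zeta^2},\qquad F=\frac{1-\zeta^2}{1+\zeta^2}.$$

Next let $p$ and $q$ be the sums of $h_j$ over the arms with $\ep_j=1$ and $\ep_j=-1$, so that $h=p+q$ and $h_\ep=p-q$. Lemma 1 with $\phi_j=\ep_j\phi/2$ gives
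$$\det(Z(\phi)+i)=(a+i)(b+i)-p^2-q^2-2pq\cos\phi\ne0\qquad(|\im\phi|<2ly).$$
This determinant is $d$ at $\phi=0$ and $d_\ep$ at $\phi=\pi$. If $pq=0$, then $P=1$. Otherwise write $(a+i)(b+i)-p^2-q^2=pq(\xi+\xi^{-1})$ with $|\xi|\le1$. Then $|\xi|\le e^{-2ly}$ and $P=(1+\xi)/(1-\xi)$.

These expressions give the positivity and the bounds. They also show that the arguments of the square roots avoid $(-\infty,0]$, which gives analyticity. $\Box$

\medskip
The function $P$ controls the modulus of the current at each energy.

\medskip\noindent{\bf Lemma 3.} {\it For real $k$ away from the poles, $|I_\ep(k)|\le2\re P(k+i0)$.}

\medskip\noindent{\it Proof.} If $d$ is real, then $n=0$ and $d=-(1+h^2+a^2)<0$. So we can always write $d=(\alpha+i\beta)^2$ with $\alpha$ real and $\beta>0$. Using $ab\le n^2$,
$$\alpha\beta=n,\qquad \beta^2-n^2/\beta^2=1+h^2-ab\ge1+h^2-n^2 .$$
The function $\beta^2-n^2/\beta^2$ increases with $\beta$, so $\beta\ge1$. The same relations for $d_\ep=(\alpha_\ep+i\beta_\ep)^2$ give $h_\ep^2\le\beta_\ep^2+n^2$. The real part of $(\alpha_\ep+i\beta_\ep)/(\alpha+i\beta)$ is $X/|d|$, where
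$$X=\beta\beta_\ep+\frac{n^2}{\beta\beta_\ep}>0,\qquad X^2\ge\beta_\ep^2+2n^2\ge h_\ep^2 .$$
This quotient is therefore $P(k+i0)$, and $\re P\ge|h_\ep|/|d|$. Finally, $|I_\ep|=2|t||h_\ep|/|d|$ and $|t|\le1$. $\Box$

\medskip
Lemma 3 alone would give (\ref{classical}) with $2J_0$ on the right. The sharp constant comes from a sum rule. Let $w(k)\ge0$ be continuous, piecewise linear and of compact support. Let its slope jump by $s_r$ at the points $k_r$, and put $\sigma(w)=\sum_r|s_r|$.

Suppose $G$ is analytic for $\im k>0$, with $|G|\le\gamma(\im k)$, where $\gamma$ is one of the bounds in (\ref{decay}). The function $G_2(k)=-\int_0^\infty yG(k+iy)\,dy$ satisfies $G_2''=G$. Two integrations by parts give, for every $\tau>0$,
\begin{equation}
\Big|\int w(k)G(k+i\tau)\,dk\Big|=\Big|\sum_rs_rG_2(k_r+i\tau)\Big|
\le\sigma(w)\int_0^\infty y\gamma(y)\,dy . \label{average}
\end{equation}
The last integral is $\pi^2/4l^2$ for $\gamma=1/\sinh ly$, and $\pi^2/12l^2$ for $\gamma=2/(e^{2ly}-1)$. Taking $G=P-1$, and using Lemma 3 and Fatou's lemma, we obtain
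\begin{equation}
\int w|I_\ep|\,dk\le2\int w\,dk+\frac{\pi^2\sigma(w)}{6l^2}. \label{abs}
\end{equation}

The sum rule involves the real zeros $\nu$ of $n$. These are levels of a closed system, obtained by removing the leads, merging the two junctions, and threading each resulting loop with a quarter of a flux quantum.

\medskip\noindent{\bf Lemma 4.} {\it Give each real zero $\nu$ of $n$ the weight
\begin{equation}
W_\nu=\frac{\pi h_\ep}{n'}\;\frac{2h}{1+h^2+a^2}\bigg|_{k=\nu},\qquad n'=\frac{dn}{dk}. \label{W}
\end{equation}
Then}
\begin{align}
\Big|\int wI_\ep\,dk-\sum_\nu w(\nu)W_\nu\Big|&\le\frac{\pi^2\sigma(w)}{4l^2},\label{sum1}\\
\sum_\nu w(\nu)|W_\nu|&\le\int w\,dk+\frac{\pi^2\sigma(w)}{12l^2}.\label{sum2}
\end{align}

\noindent{\it Proof.} Consider a meromorphic function that is real on the axis and has positive imaginary part above it. Its real zeros are simple with positive derivative, and its real poles are simple with negative residue. This applies to $a$, $b$, $n$, $n\pm h$ and $n\pm h_\ep$. Now $n$ is the mean of $a$ and $b$, of $n\pm h$, and of $n\pm h_\ep$, and negative residues cannot cancel. So any pole of $a$, $b$, $h$ or $h_\ep$ is simple and is also a pole of $n$. Hence $W_\nu$ is well defined, and $\rho$ can have real poles only at the points $\nu$.

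Put $\Phi=-t\rho=2ihh_\ep/(nd)$. The amplitude $t$ is meromorphic and bounded above the axis, so it has no real poles. On the axis $\im d=2n$, and therefore
$$\re\Phi=\frac{2hh_\ep}{n}\,\frac{\im d}{|d|^2}=I_\ep .$$
At $k=\nu$ we have $d=-(1+h^2+a^2)$, so the singular part of $\Phi$ is $-iW_\nu/[\pi(k-\nu)]$. It follows that
$$\lim_{\tau\downarrow0}\int w\re\Phi(k+i\tau)\,dk=\int wI_\ep\,dk-\sum_\nu w(\nu)W_\nu .$$
Since $|\Phi|\le1/\sinh ly$, inequality (\ref{average}) proves (\ref{sum1}).

If $h_\ep(\nu)\ne0$, then near $\nu$ in the upper half plane
$$F=\frac{i|h_\ep(\nu)|}{n'(\nu)(k-\nu)}+O(1),$$
where the sign is fixed by $\re F>0$. The parts of the axis away from these points contribute a nonnegative amount, so
$$\sum_\nu w(\nu)\frac{\pi|h_\ep(\nu)|}{n'(\nu)}\le\liminf_{\tau\downarrow0}\int w\re F(k+i\tau)\,dk .$$
The second factor in (\ref{W}) has modulus at most one. Inequality (\ref{average}) with $G=F-1$ now proves (\ref{sum2}). $\Box$

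\section*{III. Results and discussions}

Define the velocity
$$v_*=\sup_{E>0}\;v(E)\,[f_1(E)-f_2(E)] .$$
At zero temperature it is the velocity in the leads at the energy $\mu_1$.

\medskip\noindent{\bf Theorem 1.} {\it For all potentials $V_j\ge0$ and every interval $K$ of wave numbers,
\begin{equation}
\sum_j\Big|\int_KI_j\,dk\Big|\le|K|+\frac{10\pi}{3l}. \label{mainK}
\end{equation}
At every bias and temperature,}
\begin{equation}
\sum_j|J_j|\le J_0+\frac{5ev_*}{3l}. \label{main}
\end{equation}

\noindent{\it Proof.} Let $w$ be the moving average of the indicator $1_K$ over a width $\delta$. Then $\int w=|K|$ and $\sigma(w)\le4/\delta$. The difference $|1_K-w|$ is bounded by the sum of two triangles of height $1/2$ and base $\delta$, centred at the ends of $K$. Each triangle has area $\delta/4$ and $\sigma=4/\delta$. By (\ref{abs}),
\begin{equation}
\int|1_K-w|\,|I_\ep|\,dk\le\delta+\frac{4\pi^2}{3\delta l^2}. \label{edge}
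\end{equation}
Lemma 4 gives $\int wI_\ep\le|K|+4\pi^2/(3\delta l^2)$. Adding the two estimates with $\delta=2\pi/l$ gives $\int_KI_\ep\le|K|+10\pi/3l$. The signs $\ep_j$ were arbitrary, so (\ref{mainK}) follows.

Now let $\Omega=v(f_1-f_2)$. At temperature $\Theta>0$ it is proportional to
$$\frac{\sqrt E}{\cosh[(E-\mu_1)/2k_B\Theta]\,\cosh[(E-\mu_2)/2k_B\Theta]},$$
whose logarithm is concave in $E$. Each set $K_s=\{k>0:\Omega>s\}$ with $0<s<v_*$ is therefore an interval. The same is clear at $\Theta=0$. Hence
$$\int I_\ep\Omega\,dk=\int_0^{v_*}ds\int_{K_s}I_\ep\,dk\le\int\Omega\,dk+\frac{10\pi v_*}{3l}.$$
The integrals converge absolutely by (\ref{abs}). Since $(e/2\pi)\int\Omega\,dk\le J_0$, equation (\ref{Jj}) gives (\ref{main}). $\Box$

\medskip
For a ring, (\ref{Jc}) and (\ref{main}) give
\begin{equation}
J_c\le\frac{J_0-J}{2}+\frac{5ev_*}{6l}. \label{tradeoff}
\end{equation}
For $\Delta\mu$ and $k_B\Theta$ small compared with the Fermi energy $E_F$, we have $v_*\simeq v_F\tanh(\Delta\mu/4k_B\Theta)$. The remainder is thus negligible beside $J_0$ as soon as either $\Delta\mu$ or $k_B\Theta$ is large compared with $\hbar v_F/l$. For random repulsive impurities the bound holds in each sample.

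The large peaks of [4] concern the energy resolved circulating current, whose modulus is $I_c=(|I_1|+|I_2|-T)/2$. This is at most $|I_1-I_2|/2$. Equations (\ref{abs}) and (\ref{edge}) with $\delta=2\pi/l$ give
\begin{equation}
\int_KI_c\,dk\le|K|+\frac{3\pi}{2l}. \label{area}
\end{equation}
So the area under a peak stays bounded even when its height diverges.

We next ask which rings have a circulating current of order $J_0$. A clean ring does not.

\medskip\noindent{\bf Proposition 1.} {\it If $N=2$ and $V_1=V_2=0$, then $|J_1-J_2|\le5ev_*/3l$ for all arm lengths, at every bias and temperature. In particular $J_c\le5ev_*/6l$, and $J_c=0$ whenever $J\ge5ev_*/3l$.}

\medskip\noindent{\it Proof.} Here $h_j=1/\sin kl_j$ and $n=-\cot kl_1-\cot kl_2$. At a zero of $n$ we have $h_1^2=h_2^2$. For $\ep=(1,-1)$ this means $hh_\ep=0$, so every $W_\nu$ vanishes. Equations (\ref{sum1}) and (\ref{edge}) with $\delta=2\pi/l$ give $|\int_K(I_1-I_2)\,dk|\le19\pi/6l<10\pi/3l$. We integrate over the intervals $K_s$ as before. The statements about $J_c$ follow from $2J_c=\max(0,|J_1-J_2|-J)$. $\Box$

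\medskip
Impurities change this conclusion. Both of our examples reduce to the following solvable family. Suppose that, in terms of a phase $\theta$,
\begin{equation}
a=-A\cot\theta,\qquad b=-B\cot\theta,\qquad h_j=\frac{\eta_j}{\sin\theta},\qquad H=\sum_j\eta_j, \label{model}
\end{equation}
with real constants satisfying $A,B>0$ and $AB\ge H^2$. With $z=\cot\theta$ we have $d=(AB-H^2)z^2-(1+H^2)-i(A+B)z$. The mean of $I_j$ over a period is
\begin{align}
\langle I_j\rangle&=\frac{4H\eta_j}{\pi}\int_{-\infty}^\infty
\frac{dz}{[(AB-H^2)z^2-(1+H^2)]^2+(A+B)^2z^2}\nonumber\\
&=\frac{4H\eta_j}{(A+B)(1+H^2)} . \label{mean}
\end{align}
We used $\int dz/[(\alpha z^2-\gamma)^2+\beta^2z^2]=\pi/\beta\gamma$, valid for $\alpha\ge0$ and $\beta,\gamma>0$.

To realize (\ref{model}) we need the matrices
$$R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\quad
S(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\quad
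Q(\lambda)=\begin{pmatrix}\lambda&0\\0&1/\lambda\end{pmatrix}.$$
A free segment of length $x$ has transfer matrix $R(kx)$, and a $\delta$ function of strength $V$ has $S(V/k)$. For $\lambda\ge1$, direct multiplication gives
\begin{equation}
S(\lambda-\lambda^{-1})R(\alpha)=R(\beta)Q(\lambda),\qquad
\alpha=\pi-\arctan\lambda^{-1},\quad\beta=\pi-\arctan\lambda . \label{svd}
\end{equation}
Our first example is the single impurity model of [4].

\medskip\noindent{\bf Proposition 2.} {\it Fix $\lambda>1$ and take $\alpha,\beta$ from (\ref{svd}). In arm 1 of an otherwise clean ring put a $\delta$ function of strength $(\lambda-\lambda^{-1})k_F$, at a distance $\alpha/k_F$ from the left junction. Let $k_F(l_2-l_1)=\pi+\beta-\alpha$. At zero temperature, for a window containing $E_F=k_F^2$ with $\hbar v_F/l\ll\Delta\mu\ll E_F$,
\begin{equation}
\frac{(J_1,J_2)}{J_0}=\frac{4(\lambda-1)}{(\lambda^2+3)[1+(\lambda-1)^2]}\,(\lambda,-1)
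+O\Big(\frac{\Delta\mu}{E_F}+\frac{\hbar v_F}{l\Delta\mu}\Big). \label{single}
\end{equation}
The constant in the error term depends only on $\lambda$.}

\medskip\noindent{\it Proof.} Put $\theta=kl_1-\alpha+\beta$. By (\ref{svd}), the transfer matrices of the arms are $R(\theta)Q(\lambda)$ and $-R(\theta)$, up to errors $O(|k-k_F|/k_F)$. Without these errors, (\ref{Z}) gives (\ref{model}) with $A=\lambda^2+1$, $B=2$, $\eta_1=\lambda$ and $\eta_2=-1$.

To control the errors, divide the numerator and denominator of $I_j$ in (\ref{Ij}) by $(h_1h_2)^2$. Since $\det M=1$, both become polynomials in the entries of the two transfer matrices. In the model the new denominator is
$$\lambda^{-2}\left|(\lambda+1)^2\cos^2\theta-(1+H^2)\sin^2\theta-i(\lambda^2+3)\sin\theta\cos\theta\right|^2 ,$$
which never vanishes. So $I_j$ differs from its model value by $O(\Delta\mu/E_F)$ throughout the window. The model value is bounded and has period $\pi/l_1$ in $k$, and $v$ is constant to relative order $\Delta\mu/E_F$. Equation (\ref{mean}) now gives (\ref{single}), the second error coming from an incomplete period. $\Box$

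\medskip
For $\lambda=5/3$ the impurity has strength $16k_F/15$, and by itself it transmits $78\%$ of the incident current. Equation (\ref{single}) gives, to leading order,
$$J_1=\tfrac{90}{169}J_0,\qquad J_2=-\tfrac{54}{169}J_0,\qquad J=\tfrac{36}{169}J_0 .$$
Thus one moderate impurity produces a circulating current of $0.32J_0$ over a window containing many levels. Its ratio to the largest value allowed in a clean ring grows like $l\Delta\mu/\hbar v_F$.

With more impurities the bound of Theorem 1 is reached. Fix the lengths $l_j$. Call $g\in\mathbb R^N$ {\it attainable} if it is the limit of $(J_1,\dots,J_N)/J_0$ along a sequence of potentials $V_j\ge0$ and reservoir parameters for which $ev_*/lJ_0\to0$.

\medskip\noindent{\bf Theorem 2.} {\it For any arm lengths, $g$ is attainable if and only if
\begin{equation}
\sum_j|g_j|\le1,\qquad\sum_jg_j\ge0 . \label{region}
\end{equation}
Two $\delta$ functions and one flat barrier in each arm suffice.}

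\medskip\noindent{\it Proof.} Necessity follows from Theorem 1 and $T\ge0$. The attainable set is closed, so for sufficiency we may assume that every $g_j\ne0$ and that $\sum_jg_j>0$. Define $H\in(0,1]$ and $\eta_j$ by
$$\frac{2H}{1+H^2}=\sum_j|g_j|,\qquad\eta_j=\frac{Hg_j}{\sum_ig_i}.$$
The transfer matrices
\begin{equation}
M_j(\theta)={\rm sgn}(\eta_j)\,Q(|\eta_j|^{-1/2})\,R(\theta)\,Q(|\eta_j|^{1/2}) \label{target}
\end{equation}
give the model (\ref{model}) with $A=B=\sum_j|\eta_j|$. By (\ref{mean}), $\langle I_j\rangle=g_j$.

We now realize (\ref{target}) near a large wave number $k_0$. By (\ref{svd}) and the singular value decomposition, every real matrix of determinant one has the form $R(\beta')S(u)R(\alpha')$ with $u\ge0$ and $0<\alpha',\beta'\le2\pi$. It is therefore the transfer matrix at $k_0$ of a section of length at most $4\pi/k_0$ containing one repulsive $\delta$ function. Put $\Lambda=\max_jl_j$ and $c_j=l_j/\Lambda$. At the left and right ends of arm $j$ place such sections, with the respective matrices
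$$Q\big(\sqrt{|\eta_j|/c_j}\big)\qquad\mbox{and}\qquad{\rm sgn}(\eta_j)\,Q\big(\sqrt{c_j/|\eta_j|}\big).$$

On the remaining length $l_j'$ put the constant potential $k_0^2(1-\tilde c_j^{\,2})\ge0$. Here $\tilde c_j\in[c_j-2\pi/k_0l_j',\,c_j]$ is chosen so that $\tilde c_jk_0l_j'$ is a multiple of $2\pi$. At $k=k_0+x$ the local wave number is $q=\tilde c_jk_0+x/c_j+O(1/k_0)$. The middle section then has the transfer matrix
$$Q\big(\sqrt{k/q}\big)R(ql_j')Q\big(\sqrt{q/k}\big)=Q(c_j^{-1/2})R(\Lambda x)Q(c_j^{1/2})+O(1/k_0).$$
As $k_0\to\infty$, the transfer matrix of the whole arm tends to $M_j(\Lambda x)$, uniformly for bounded complex $x$. Hence $I_j(k_0+x)$ tends to its model value, locally uniformly away from the points $x_r=r\pi/\Lambda$, $r\in\mathbb Z$.

It remains to exclude narrow peaks of finite area near these points. Lemma 3 and the Poisson representation of the positive harmonic function $\re P$ give
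$$\int_{|x-x_r|<\tau}|I_\ep|\,dx\le4\pi\tau\re P(k_0+x_r+i\tau).$$
With $H_\ep=\sum_j\ep_j\eta_j$, the value of $P^2$ at this point tends to
$$\frac{(A\cosh\Lambda\tau+\sinh\Lambda\tau)^2-H_\ep^2}{(A\cosh\Lambda\tau+\sinh\Lambda\tau)^2-H^2}.$$
The denominator is at least $2A\Lambda\tau$, because $H\le A$. So the upper limit of the integral as $k_0\to\infty$ is $O(\sqrt\tau)$ for small $\tau$. The same holds for $|I_j|$, since $2I_j=T+I_\ep$ when $\ep_j$ is the only positive sign. Letting $\tau\to0$ shows that the integrals of $I_j$ converge to those of the model.

Finally take zero temperature and the window $0\le x\le m\pi/\Lambda$, with $m$ an integer. As $k_0\to\infty$ the velocity becomes uniform across the window, so $J_j/J_0\to g_j$ and $ev_*/lJ_0\to2\Lambda/ml$. A diagonal sequence with $m\to\infty$ completes the proof. $\Box$

\medskip
For a ring, the points $g=\frac12(1+s,\,s-1)$ with $0\le s\le1$ satisfy (\ref{region}). They have $J=sJ_0$ and $J_c=(J_0-J)/2$. The leading term of (\ref{tradeoff}) is therefore sharp at every value of the transport current, and the largest attainable value of $J_c/J_0$ is $1/2$.

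The order of the remainder cannot be improved either. Take two equal arms, with $\eta_1>0>\eta_2$, $H=1$ and $A\to\infty$. In the variable $X=A\cot\theta$, the measure $(I_1-I_2)|d\theta|$ tends to $4\,dX/(X^4+4)$, whose integral is $\pi$. An area arbitrarily close to $\pi/l$ is then concentrated in an arbitrarily short interval of $k$. The best constant in (\ref{mainK}) thus lies between $\pi$ and $10\pi/3$.

Theorem 1 also limits the magnetic response proposed in [4]. The moment of a circular loop is usually taken to be proportional to $l_1J_1-l_2J_2$ [4,10], although another definition has been argued for in [17]. By (\ref{main}),
$$|l_1J_1-l_2J_2|\le\max(l_1,l_2)\Big(J_0+\frac{5ev_*}{3l}\Big).$$
The leading term is the value for a single perfect wire following the longer arm. The gain over that wire from any resonance or arrangement of repulsive impurities is at most the remainder.

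Two extensions require only small changes. First, energy independent contacts of arbitrary strengths $\kappa_L,\kappa_R$, in the sense of [9], replace $Z_j$ by $C^{-1}Z_jC^{-1}$ with $C={\rm diag}(\kappa_L,\kappa_R)$. This preserves Lemma 1, so Theorem 1 holds unchanged for weakly coupled rings.

Second, let the potentials be bounded below by $-U<0$, and fix $k_*>\sqrt U$. The imaginary part of the bracket in (\ref{green}) is at least
$$y\big[(1-U/|k|^2)|\psi|^2+|\chi|^2\big]-2|\omega\psi\chi| .$$
Lemma 1 therefore holds for $\re k>k_*$, with $l$ replaced by $l_*=l\sqrt{1-U/k_*^2}$. The proof of (\ref{mainK}) then uses only points whose real part lies within $\pi/l_*$ of $K$. So (\ref{mainK}) holds with $l_*$ for every interval lying above $k_*+\pi/l_*$.

In conclusion, we have found the exact extent to which repulsive impurities can enhance the circulating current of an open ring over a wide bias window. They raise it from a value of order $ev_F/l$ at most to one proportional to the bias, with a largest coefficient of half a conductance quantum. The possible arm currents are exactly those allowed by (\ref{region}). We have not determined the best constant in the remainder, nor the best coefficient of $|K|$ in the energy resolved bound (\ref{area}), which Theorem 2 places between $1/2$ and $1$. Interacting electrons, multichannel leads and scatterers inside the leads lie outside the present treatment.

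\end{document}
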